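\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\DeclareMathOperator{\fin}{fin}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{range}

\newcommand{\N}{{\mathbb N}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\Ptr}{{\mathbb P}_{\mathrm{tr}}}
\newcommand{\pw}{{\mathcal P}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\rest}{\restriction}

\title{Regular closed copies of $\mathbb N^*$ and their boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
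It is consistent, relative to ZFC alone, that every
autohomeomorphism of $\N^*$ is trivial while some regular closed
copy of $\N^*$ in $\N^*$ has a boundary of cellularity
$\mathfrak c$. We also classify the regular closed copies in Dow's
model, where all boundaries turn out to be finite. The same method
gives a model with non-trivial autohomeomorphisms, each of which is
trivial off a finite set. This answers a question of Hart and
van Mill.
\end{abstract}

\maketitle

\section{Introduction}

By a \emph{copy} we mean a subspace of $\N^*$ that is homeomorphic
to $\N^*$. We ask how far from clopen a regular closed copy can be
when $\N^*$ has only the obvious autohomeomorphisms. A finite-to-one
function $h:J\to L$ between countable sets gives a continuous map
$h^*:J^*\to L^*$. A continuous map $f:J^*\to L^*$ is \emph{trivial
at} a point if it agrees with some $h^*$ near that point, and $S(f)$
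is the closed set of points at which it is not trivial. An
autohomeomorphism $f$ is \emph{trivial} if $S(f)$ is empty, that is,
if $f=h^*$ for a bijection $h$ between cofinite sets. Following
Farah \cite{Farah}, an ideal on $\N$ is \emph{ccc over fin} if it
meets every uncountable almost disjoint family, and a closed set
$K\subset\N^*$ is ccc over fin if the ideal
$\{a: a^*\cap K=\emptyset\}$ is. Such a set is nowhere dense.

Under PFA all autohomeomorphisms are trivial \cite{ShSt88}, and
every copy is the union of a clopen set and a ccc over fin set
\cite{Farah}. Veli\v{c}kovi\'c \cite{Ve} added a non-trivial
autohomeomorphism to a model of PFA with a $\sigma$-closed poset
$\PP_2$. This extension and its relatives were analyzed in
\cite{ShSt94,St,DSh}. Dow \cite{Dow} proved that a variant $\PP_0$
adds a regular closed copy with exactly one boundary point, and yet
leaves all autohomeomorphisms trivial. He also proved that $S(f)$ is
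ccc over fin for every autohomeomorphism $f$ in the extensions by
$\PP_0$, $\PP_2$ and a third poset $\PP_1$. For embeddings see the
remarks in \cite{Dow} and \cite[\S5]{DowM}.

Dow's copy still differs from an open set by a ccc over fin set. Our
main result is that this too can fail while all autohomeomorphisms
are trivial: the boundary can have cellularity $\mathfrak c$, the
largest possible value. No large cardinals are needed. A new poset
is needed, since we also determine all the regular closed copies in
Dow's model and find that their boundaries are finite.

For $\PP_1$ and $\PP_2$ we improve ``ccc over fin'' to
``separable'', and show that it cannot be improved to ``finite''.
Hart and van Mill \cite[Question 4]{HvM} ask whether there can be
non-trivial autohomeomorphisms while $S(f)$ is always finite. In the
comments to their Question 1 they ask whether the autohomeomorphism
group can require a finite non-zero number of generators over the
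subgroup of trivial ones. One more poset gives a positive answer to
both questions.

All of these results come from one lifting theorem for arbitrary
endomorphisms of $\pw(\N)/\fin$, Theorem \ref{lifting}, which
reduces them to finite combinatorics.

\section{Preliminaries}

We treat the posets together, borrowing some language from
\cite{RoSh}.

\begin{definition}
A \emph{block system} consists of pairwise disjoint finite sets
$X_n$ $(n\in\omega)$, families $\mathcal C_n$ of non-empty subsets
of $X_n$, called \emph{creatures}, and $\subset$-monotone norms
$\norm{\cdot}:\mathcal C_n\to\omega$. We require that singletons are
creatures of norm $0$, that $X_n\in\mathcal C_n$, and that
$\norm{X_n}\to\infty$. The associated \emph{block poset} is
\[
 \PP=\Bigl\{p\in\prod_n\mathcal C_n:\limsup_n\norm{p(n)}=\infty\Bigr\},
\]
where $q\le^*p$ if $q(n)\subset p(n)$ for all but finitely many $n$.
\end{definition}

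A diagonal argument shows that $\PP$ is $\sigma$-closed. The block
$n$ is \emph{dead} in $p$ if $p(n)$ is a singleton, and \emph{live}
otherwise. The \emph{standard} conditions, whose norms tend to
infinity along the live blocks, are dense. Many density arguments
rest on the following observation.
\begin{equation}\label{kill}
\parbox{0.85\textwidth}{Given $p$ and two disjoint sets of blocks,
all the blocks in one of the two sets can be made dead, with any
prescribed values, so that the result is still a condition.}
\end{equation}

Fix an increasing function $R$ with $R(m)\ge m2^m+2$ which is large
enough for the finite combinatorial Lemma \ref{dichotomy}. Its
$k$-th iterate is $R^k$.

\begin{definition}
In (1)--(4) let $I_n=[2^{n+1},2^{n+2})$.
\begin{enumerate}
\item For $\PP_0$, $X_n=I_n$, and each non-empty $H\subset I_n$ is a
creature of norm $|H|-1$.
\item For $\PP_1$, $X_n=2^{I_n}$. A creature of norm $k$ is the set
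of extensions of a partial function that is undefined at $k$ points.
\item For $\PP_2$, $X_n$ is the set of perfect matchings of $I_n$. A
creature of norm $k$ is the set of extensions of a partial matching
that leaves $2k+2$ points unmatched.
\item For $\Ptr$, $X_n=[I_n]^2$. The creatures are the sets $[H]^2$
with $H\subset I_n$ and $|H|\ge2$, and the norm is $|H|-2$.
\item For $\PP_\infty$, the sets $X_n=I_n$ are consecutive intervals
of length $R^{n+1}(n)$. Each non-empty $H\subset I_n$ is a creature.
Its norm is the largest $k\geq1$ with $|H|\ge R^k(n)$, or $0$ if
there is none.
\end{enumerate}
\end{definition}

The first three are forcing equivalent to the posets with the same
names in \cite{Dow}. In cases (1), (4) and (5) let $U_p$ be the
union of the sets $H$ in the live blocks of $p$. If $G$ is generic,
then $\{U_p:p\in G\}$ generates an ultrafilter $\mathcal U$.

\begin{definition}
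A \emph{local map} from $J$ to $L$ consists of partitions
$J=\bigcup_nJ_n$ and $L=\bigcup_nL_n$ into finite, possibly empty,
sets and partial functions $h_x:J_n\to L_n$ for $x\in X_n$. A
condition $p$ \emph{decides} $a\subset L$ if, for each $n$, the set
$h_x^{-1}(a)$ is the same for all $x\in p(n)$. In $V[G]$ the local
map is \emph{admissible} if each $h_x$ is total and each $a\subset L$
is decided by some $p\in G$.
\end{definition}

For an admissible local map put
$F(a)=\bigcup\{h_x^{-1}(a):x\in\bigcup_np(n)\}$, where $p\in G$
decides $a$. This is well defined mod finite and lifts a
homomorphism from $\pw(L)/\fin$ to $\pw(J)/\fin$. The dual map
$f:J^*\to L^*$, given by $f^{-1}(a^*)=F(a)^*$, is said to be
\emph{induced} by the local map.

The case of $\PP_0$ and $t=1$ in the next result is Dow's
construction.

\begin{theorem}\label{copy}
Suppose that $G$ is $\PP_0$-generic and $t\in\omega^\omega$ has the
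constant value $k\ge1$, or that $G$ is $\PP_\infty$-generic and
$t(n)=n$. Let $J_n=\{n\}\times t(n)$, $L_n=I_n\times t(n)$ and
$h_x(n,j)=(x,j)$. This local map induces an embedding
$\sigma:J^*\to L^*$ whose range $A_t$ is a regular closed retract of
$L^*$. The boundary of $A_t$ has $k$ points in the first case and has
cellularity $\mathfrak c$ in the second.
\end{theorem}

\begin{proof}
To decide $a$ we need each $p(n)$ to be homogeneous for the coloring
$x\mapsto\{j:(x,j)\in a\}$, which has at most $2^{t(n)}$ colors. For
$\PP_0$ this divides the size of $p(n)$ by at most $2^k$. For
$\PP_\infty$ it lowers the norm by at most $1$. So the local map is
admissible. If $\pi(x,j)=(n,j)$ for $x\in I_n$, then
$\pi^*\circ\sigma$ is the identity. Thus $\sigma$ is an embedding
onto a retract.

For $p\in G$ let $C_p$ be the union of the sets $p(n)\times t(n)$
over the dead blocks. Then $\sigma$ maps $\pi[C_p]^*$ onto $C_p^*$.
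If $a^*$ meets $A_t$, then $F(a)$ is infinite, and by \eqref{kill}
some $p\in G$ makes $a\cap C_p$ infinite. Hence $A_t$ is regular
closed, and its boundary is contained in $\sigma[Z]$, where
$Z=J^*\setminus\bigcup_{p\in G}\pi[C_p]^*$.

Conversely, let $v\in Z$ and $a\in\sigma(v)$, and let $p\in G$ decide
$a$. Then $a$ contains a set $p(n)\times\{j\}$ for infinitely many
live $n$. Take $q\in G$ with $q(n)\subsetneq p(n)$ for all these $n$.
Since $A_t\subset(\bigcup_nq(n)\times t(n))^*$, we have
$a^*\not\subset A_t$. So the boundary equals $\sigma[Z]$.

By \eqref{kill} the sets of live blocks of members of $G$ generate an
ultrafilter. Therefore $|Z|=k$ in the first case. In the second case
take $\mathfrak c$ many eventually different functions below $t$.
Their graphs give disjoint clopen sets that all meet $Z$.
\end{proof}

We can now state the results. In each of them the ground model
satisfies a consequence $(\dagger)$ of PFA, given in Definition
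\ref{dagger}. This hypothesis is consistent relative to ZFC, and each
of the extensions satisfies $\mathrm{MA}+\mathfrak c=\aleph_2$.

\begin{theorem}\label{main}
After forcing with $\PP_\infty$, every autohomeomorphism of $\N^*$ is
trivial, and there is a regular closed copy which is a retract of
$\N^*$ and whose boundary has cellularity $\mathfrak c$.
\end{theorem}

\begin{theorem}\label{classify}
After forcing with any block poset, every copy is the disjoint union
of a regular closed set and a closed ccc over fin set, each of which
is empty or a copy. After forcing with $\PP_0$, every non-clopen
regular closed copy equals $e^*[A_k]$ for some $k\ge1$ and some
bijection $e:\N\times k\to\N$.
\end{theorem}

\begin{theorem}\label{finite}
After forcing with $\Ptr$, there is a non-trivial involution
$\varphi$ of $\N^*$ which, together with the trivial
autohomeomorphisms, generates all autohomeomorphisms. The set $S(f)$
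is finite for every autohomeomorphism $f$.
\end{theorem}

\begin{theorem}\label{separable}
After forcing with $\PP_1$ or $\PP_2$, the set $S(f)$ is separable
for every embedding $f:\N^*\to\N^*$ with regular closed range. There
is an autohomeomorphism $f$ for which it is infinite.
\end{theorem}

The first two theorems are proven in Section \ref{rigid}, and the
other two in Sections \ref{transp} and \ref{more}.

\section{The auxiliary poset $\QQ$}

Fix a block poset $\PP$. Let $\QQ$ be the same set, ordered by
$q\le p$ if $q(n)\subset p(n)$ for \emph{all} $n$. It takes the place
of the two step iteration $2^{<\omega_1}*\PP(\mathfrak F)$ of Shelah
and Stepr\=ans \cite{ShSt94,St}. A \emph{stem} of $q$ of length $m$ is
a member $\rho$ of $\prod_{n<m}q(n)$. The condition $q^\rho$ is
obtained by replacing $q(n)$ with $\{\rho(n)\}$ for $n<m$.

\begin{lemma}\label{Q}
The poset $\QQ$ is proper, has continuous reading of names for reals,
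and is $\omega^\omega$-bounding. Every meager subset of $2^\omega$ in
the extension is contained in a meager Borel set coded in $V$. If
$\Gamma$ is $\QQ$-generic, then
$G=\{p:(\exists q\in\Gamma)\ q\le^*p\}$ is $\PP$-generic.
\end{lemma}

\begin{proof}
Given $q$, $m$ and a dense open set $D$, we treat the stems of length
$m$ one at a time to get $r\le q$ with $r\rest m=q\rest m$ and
$r^\rho\in D$ for all such stems $\rho$. Repeat this for countably
many dense sets, freezing a block of norm at least $k$ at step $k$.
This fusion proves the first sentence. If $\dot O$ names a dense open
subset of $2^\omega$ and $s\in2^{<\omega}$, then we can lengthen $s$
once for each stem and get $r$ as above and $s'\supset s$ with
$r\Vdash[s']\subset\dot O$. A fusion over all $s$ and countably many
$\dot O$ proves the second sentence. Finally, a dense open subset of
$\PP$ is closed under finite changes and so is dense in $\QQ$.
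\end{proof}

A graph is \emph{countably chromatic} if its vertex set is a countable
union of independent sets. For an open graph on a Polish space these
can be taken to be relatively closed. We use the following theorem of
Todorcevic \cite[Theorem 4.4 and \S8]{To}.

\begin{proposition}[CH]\label{tod}
If the restriction of an open graph to a subset $Z$ of a Polish space
is not countably chromatic, then a ccc poset of size $\aleph_1$ adds
an uncountable clique in $Z$.
\end{proposition}

Two partial functions \emph{conflict} at $l$ if they are defined and
different at $l$. Partial functions from $\N$ to a countable set are
coded in the natural way as points of $\omega^\omega$, so that
conflict is an open relation.

\begin{definition}\label{dagger}
The statement $(\dagger)$ says that the following hold for every block
system and every $q\in\QQ$.
\begin{enumerate}
\item[(a)] $\mathrm{MA}+\mathfrak c=\aleph_2$.
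\item[(b)] Any $\aleph_1$ dense subsets of $\QQ$ are met by a filter
containing $q$.
\item[(c)] Let an open graph on a closed set $Y\subset\omega^\omega$
and a relation $\mathcal Z\subset\QQ\times Y$ be given. If $q$ forces
that the image $\mathcal Z[\dot\Gamma]$ of the generic filter is not
countably chromatic, then there is a filter $\Gamma_0\ni q$ such that
$\mathcal Z[\Gamma_0]$ contains an uncountable clique.
\item[(d)] If $Y$ is a set of $\aleph_1$ pairwise conflicting partial
functions from $\N$ to a countable set, then there is an almost
disjoint family $\{e_\zeta:\zeta<\omega_1\}$ such that, for each
$\zeta$, uncountably many members of $Y$ pairwise conflict at points
of $e_\zeta$.
\end{enumerate}
\end{definition}

A form of (d) for Hausdorff gaps is used in \cite{DSh}. Our proof of
it separates points by elementary submodels, as in \cite{ARS}.

\begin{lemma}\label{consistent}
PFA implies $(\dagger)$. If ZFC is consistent, then so is
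$\mathrm{ZFC}+(\dagger)$.
\end{lemma}

\begin{proof}
We first show that under CH the conclusion of (d) is forced by a ccc
poset of size $\aleph_1$. Note that an uncountable subset of $Y$ has
conflicts above any given integer. Choose an increasing chain of
countable $M_\xi\prec H(\omega_2)$ $(\xi<\omega_1)$ with $Y\in M_0$
that covers the reals, and points
$y_\xi\in Y\cap M_{\xi+1}\setminus M_\xi$. Choose disjoint non-empty
sets $Y_\zeta\subset\{y_\xi:\xi<\omega_1\}$ $(\zeta<\omega_1)$ whose
non-empty relatively open subsets are uncountable.

A condition consists of $m\in\omega$, a finite $u\subset\omega_1$ and,
for $\zeta\in u$, a set $s_\zeta\subset m$ and a non-empty finite
$K_\zeta\subset Y_\zeta$ whose members pairwise conflict in $s_\zeta$.
An extension enlarges all of these and preserves $s_\zeta\cap m$, and
the sets it adds to the $s_\zeta$ $(\zeta\in u)$ must be pairwise
disjoint. We can add to $K_\zeta$ any new $y\in Y_\zeta$ which agrees
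below $m$ with some $y'\in K_\zeta$, by putting a conflict of $y$ and
$y'$ into $s_\zeta$. So a generic filter gives the required sets,
provided the poset is ccc.

Given $\aleph_1$ conditions, we may assume that they have the same
$m$, that the sets $u$ form a $\Delta$-system with root $u_0$, and
that they have the same $s_\zeta$ for $\zeta\in u_0$. We may also
assume that the sets $\bigcup_{\zeta\in u_0}K_\zeta$ form a
$\Delta$-system. List their non-root parts as $k$-tuples, in
increasing order of the index $\xi$, and arrange that the $j$-th
entries all lie in the same $Y_\zeta$ and agree below $m$. Two of the
conditions are compatible if there are distinct $l_1,\dots,l_k$ such
that their $j$-th entries conflict at $l_j$: add each $l_j$ to the
appropriate $s_\zeta$.

Let $T$ be the closure in $Y^k$ of the set of tuples. Then $T$ belongs
to some $M_\xi$, and one of the tuples has all its indices above
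$\xi$. By elementarity $T$ is \emph{large}: there are uncountably many
$y_1$ for which there are uncountably many $y_2$, and so on, with
$(y_1,\dots,y_k)\in T$. We claim that every large set has two members
with conflicts $l_1>\dots>l_k$. By induction, uncountably many $y_1$
have two members of their section with conflicts $l_2>\dots>l_k$. For
uncountably many of them these integers, and the restrictions of the
two members to $l_2+1$, are the same. Two such $y_1$ that conflict
above $l_2$ prove the claim. As conflict is open, two of the original
tuples have such conflicts, and the poset is ccc.

Now assume PFA. Then (a) and (b) hold. For (d), apply PFA to the
$\sigma$-closed collapse of $\mathfrak c$ to $\aleph_1$ followed by
the poset above. For (c), apply it to $\QQ$ below $q$, followed by the
collapse and the poset of Proposition \ref{tod}. The collapse adds no
reals, so it does not make the graph countably chromatic.

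For the second assertion we use the usual reflection argument (compare
\cite{ShSt88}). Start with GCH and
$\diamondsuit(\{\alpha<\omega_2:\operatorname{cf}\alpha=\omega_1\})$.
Iterate proper posets of size $\aleph_1$ with countable support for
$\omega_2$ steps. The iteration is proper and $\aleph_2$-cc, and the
intermediate models $V_\alpha$ satisfy CH \cite[Chapter III]{Sh}. An
instance of $\mathrm{MA}_{\aleph_1}$, (b), (c) or (d) is coded by a set
$P\subset H(\omega_1)$. When the diamond sequence names an instance
whose hypothesis holds in $V_\alpha$, we force its conclusion, using
the given ccc poset, or $\QQ$, or $\QQ$ followed by Proposition
\ref{tod}, or the poset above. These conclusions persist to the final
model.

Any instance $P$ of the final model is guessed at arbitrarily large
$\alpha$ with
\[
 (H(\omega_1)^{V_\alpha},\in,P\cap V_\alpha)\prec(H(\omega_1),\in,P).
\]
Instances of $\mathrm{MA}_{\aleph_1}$ and (d) have size $\aleph_1$, so
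they lie in $V_\alpha$ for large $\alpha$, and their hypotheses hold
there. The hypotheses of (b) and (c) are first order in this
structure. Indeed, by continuous reading, the hypothesis of (c) fails
just when there are $q'\le q$ and continuous maps $z\mapsto T_n(z)$
from $\prod_iq'(i)$ to trees coding closed independent sets, with the
following property. Whenever $(r,y)\in\mathcal Z$ and $r'\le r,q'$,
there are $r''\le r'$ and $n$ such that $y$ is a branch of $T_n(z)$
for all $z\in\prod_ir''(i)$. So every instance is handled.
\end{proof}

From now on $V$ satisfies $(\dagger)$, $\Gamma$ is $\QQ$-generic, and
$G$ is as in Lemma \ref{Q}. Let $g\in\prod_nX_n$ be the generic point,
so that $g(n)\in p(n)$ for all $p\in\Gamma$. Since $\Gamma$ can be
chosen to contain any given condition, whatever we prove about $V[G]$
is forced by $\PP$. The models $V\subset V[G]\subset V[\Gamma]$ have
the same $\omega_1$.

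\begin{lemma}\label{oca}
The poset $\PP$ adds no $\omega_1$-sequences of ground model sets, so
$V[G]$ satisfies $\mathrm{MA}+\mathfrak c=\aleph_2$. Suppose that an
open graph on a closed set $Y\subset\omega^\omega$ is coded in $V$, and
that $Z\in V[G]$ is a subset of $Y$ with no uncountable clique in
$V[G]$. Then $Z$ is countably chromatic in $V[\Gamma]$.
\end{lemma}

\begin{proof}
In $V$, every $\le$-directed $\mathcal D\subset\QQ$ of size at most
$\aleph_1$ has a lower bound in $\PP$ (compare
\cite[Lemma 2.1]{ShSt94}). To see this choose
$x_n\in\bigcap_{p\in\mathcal D}p(n)$. The sets
\[
 \{(n,c):n\ge k,\ c\in\mathcal C_n,\ c\subset p(n),\ \norm c\ge k\}
 \qquad(p\in\mathcal D,\ k\in\omega)
\]
form a filter base of infinite sets. By MA they have an infinite
pseudo-intersection, which we may take to be a partial function.
Giving it the value $\{x_n\}$ at the remaining $n$ produces the lower
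bound.

Together with (b) this proves the first assertion. For the second let
$\mathcal Z=\{(r,y):r\Vdash_\PP y\in\dot Z\}$, so that
$\mathcal Z[\Gamma]=Z$. If the assertion fails, some $q\in\Gamma$
forces in $\PP$ that $\dot Z$ has no uncountable clique, and forces in
$\QQ$ that it is not countably chromatic. By (c) and the previous
paragraph, some $r\le^*q$ forces that $\dot Z$ contains an uncountable
clique, a contradiction.
\end{proof}

We say that a property holds for \emph{$G$-almost all} $x$ if, for
some $p\in G$, it holds for all but finitely many $x\in\bigcup_np(n)$.
The next lemma is immediate from \eqref{kill} and genericity.

\begin{lemma}\label{dead}
Let $B\subset\bigcup_nX_n$ be in $V$. Either $G$-almost all $x$ are
outside $B$, or there is $p\in\Gamma$ with $p(n)=\{g(n)\}\subset B$ for
infinitely many $n$. In particular, a ground model property holds of
$g(n)$ for almost all $n$ if and only if it holds for $G$-almost all
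$x$.
\end{lemma}

A function $\eta:\N\to\fin$ in $V[\Gamma]$ is \emph{invariant} if its
$=^*$-class is definable in $V[\Gamma]$ from $G$ and parameters in $V$.
Names that depend on one block at a time, as in the next lemma, also
occur in \cite{DSh,Dow}.

\begin{lemma}\label{local}
If $\eta$ is invariant, then there are, in $V$, a partition of $\N$
into finite sets $L_n$ and functions $\eta_x:L_n\to\fin$ $(x\in X_n)$
such that $\eta=\bigcup_n\eta_{g(n)}$.
\end{lemma}

\begin{proof}
Let $q$ be any condition which forces that a given formula defines the
class of $\dot\eta$. For a stem $\rho$ of $q$ of length $m$, the poset
below $q^\rho$ is the poset below the tail $q\rest[m,\omega)$, and
$\dot\eta$ becomes a name $\dot\eta_\rho$ for the tail forcing. Neither
the generic extension nor $G$ depends on $\rho$. So the tail forces
that these finitely many names are equal mod finite.

We choose $q=q_0\ge q_1\ge\cdots$ and integers $-1=n_{-1}<n_0<\cdots$
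and $0=m_0<m_1<\cdots$ so that the tail of $q_k$ forces that the
$\dot\eta_\rho$, for stems of length $n_{k-1}+1$, agree on
$[m_k,\omega)$. Given $q_k$, choose $n_k$ with $\norm{q_k(n_k)}\ge k$
and make the blocks strictly between $n_{k-1}$ and $n_k$ dead. Then
extend beyond $n_k$ to get $q_{k+1}$, whose tail determines a suitable
$m_{k+1}$ and determines $\dot\eta_\rho\rest m_{k+1}$ for each stem of
length $n_k+1$. By the inductive hypothesis,
$\dot\eta_\rho\rest[m_k,m_{k+1})$ depends only on $\rho(n_k)$. The
fusion of the $q_k$ forces the conclusion, with
$L_{n_k}=[m_k,m_{k+1})$ and the other $L_n$ empty.
\end{proof}

We will use the bounding property in the following form. Suppose that
countably many infinite families, each consisting of pairwise disjoint
finite subsets of $\N$, are given in $V[\Gamma]$. Then there is an
interval partition in $V$ such that, for each family, almost every
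interval contains a member of it. It follows that if $K\in V[\Gamma]$
is an infinite subset of $d\in V$, then $V$ has an uncountable almost
disjoint family of subsets of $d$, each meeting $K$ in an infinite set.

\section{$\sigma$-Borel liftings and local maps}

Fix in $V[G]$ a lifting $F:\pw(\N)\to\pw(\N)$ of an endomorphism of
$\pw(\N)/\fin$. We work in $V[\Gamma]$, where the domain of $F$ is
$V\cap\pw(\N)$. In this section $a,b,c,d$ are always sets in $V$. Let
$\mathcal J$ be the ideal of those $d$ on which $F$ is
\emph{$\sigma$-Borel}. This means that there are Borel functions
$\theta_n:\pw(d)\to\pw(\N)$ in $V[\Gamma]$ such that for each
$a\subset d$ there is $n$ with $F(a)=^*\theta_n(a)$.

A family $\mathcal A$ is \emph{neat} if there are an injection
$\iota:\N\to2^{<\omega}$ and distinct $z_c\in2^\omega$
$(c\in\mathcal A)$ such that $\iota[c]$ consists of initial segments of
$z_c$. By \cite[Lemma 2.3]{Ve}, $\mathrm{MA}_{\aleph_1}$ implies that
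every uncountable almost disjoint family has an uncountable subfamily
whose members can be split as $c=c^0\cup c^1$ so that the $c^0$ form a
neat family and so do the $c^1$. The next proof is Veli\v{c}kovi\'c's
argument from \cite{Ve}, carried out across our two models.

\begin{lemma}\label{sigma}
The ideal $\mathcal J$ meets every uncountable almost disjoint family
in $V$.
\end{lemma}

\begin{proof}
It suffices to show that $\mathcal J$ contains all but countably many
members of a neat family $\mathcal A\in V$. Let $Z\in V[G]$ consist of
the tuples $(z,b,a,F(b),F(a))$ such that $a\subset b$ and $\iota[b]$
consists of initial segments of $z\in2^\omega$. Join two tuples if
\[
 z\ne z',\qquad a\cap b'=a'\cap b,\qquad
 F(a)\cap F(b')\ne F(a')\cap F(b).
\]
This is an open condition on the coordinates. Suppose that $V[G]$ has
an uncountable clique, and let $d$ be the union of its sets $a$. Then
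$d\cap b=a$, and so $F(d)\cap F(b)=^*F(a)$, for each member. Two members
satisfy this equation exactly above the same $m$, and have the same
traces of $F(a)$ and $F(b)$ on $m$. They are not joined, a
contradiction. By Lemma \ref{oca}, $Z$ is a union of independent sets
$Z_n$. Let $Z_n'$ be a countable dense subset of $Z_n$.

Let $c\in\mathcal A$ be such that $z_c$ occurs in no $Z'_n$. For each
$m$ and $n\le m$ choose finitely many members of $Z_n'$ that realize
all the traces on $m$ of the last four coordinates of members of $Z_n$.
Their sets $b'$ meet $c$ in finite sets. By the bounding property there
is a sequence $0=m_0<m_1<\cdots$ in $V$ such that
$b'\cap c\subset m_{k+1}$ for the tuples chosen for $m_k$. Let $b$ be
the part of $c$ in the intervals $[m_k,m_{k+1})$ with $k$ even, or the
part with $k$ odd. For $x\subset b$ put
\[
 \theta_n(x)=F(b)\cap\bigcup\{F(a'):(z',b',a',\dots)\in Z_n',\
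 x\cap b'=a'\cap b\}.
\]
Suppose that $(z_c,b,a,\dots)\in Z_n$. Independence gives
$\theta_n(a)\subset F(a)\cap F(b)$. Conversely, let
$i\in F(a)\cap F(b)$. Choose $m_k>i,n$ with
$b\cap[m_k,m_{k+1})=\emptyset$, and take the chosen member of $Z'_n$
with the same traces on $m_k$. Then $b\cap b'\subset m_k$, so
$a\cap b'=a'\cap b$, and also $i\in F(a')$. Thus
$\theta_n(a)=F(a)\cap F(b)=^*F(a)$. Both parts of $c$ are therefore in
$\mathcal J$.
\end{proof}

Write $\eta[a]=\bigcup_{l\in a}\eta(l)$. An \emph{approximation on $d$}
is a function $\eta:d\to\fin$ with pairwise disjoint values such that
$F(a)\sd\eta[a]$ takes only countably many values for $a\subset d$.

\begin{lemma}\label{approx}
Each $d\in\mathcal J$ has an approximation $\eta_d\in V[\Gamma]$, and it
is unique mod finite.
\end{lemma}

\begin{proof}
If $\eta$ and $\eta'$ are approximations, then
$x\mapsto\eta[x]\sd\eta'[x]$ is a continuous homomorphism on the group
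$(\pw(d),\sd)$. It takes countably many values on the non-meager set
$V\cap\pw(d)$. So one of its fibers has interior, its kernel is open,
and $\eta=^*\eta'$.

For existence we may assume that $d$ is infinite and that the family
$\{\theta_n:n\in\omega\}$ is closed under the operations
$\theta\mapsto\theta(\cdot)\sd s$ for finite $s$. Let $M\in V[\Gamma]$
be a countable transitive model of enough set theory containing $d$ and
a code for this family. By Lemma \ref{Q}, the Cohen subsets of $d$ over
any countable model include a dense $G_\delta$ set coded in $V$. Fix
$b\subset d$ that is Cohen over $M$, and $\theta'$ in the family with
$\theta'(b)=F(b)$. Define
\[
 \eta(l)=\theta'(b)\sd\theta'(b\sd\{l\})\qquad(l\in d).
\]

Let $a\subset d$ be Cohen over $M[b]$. There are
$\theta,\theta_+,\theta_\times$ in the family such that
$\theta(a)=F(a)$ and the equations
\begin{equation}\label{eqs}
 \theta(x)\sd\theta'(y)=\theta_+(x\sd y),\qquad
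 \theta(x)\cap\theta'(y)=\theta_\times(x\cap y)
\end{equation}
hold at $(x,y)=(a,b)$. For all large $\ell$ they then hold at every
Cohen pair over $M$ which agrees with $(a,b)$ below $\ell$. Let $x$ be
Cohen over $M[b]$ and agree with $a$ below $\ell$, and let
$l\in d\setminus\ell$. The first equation, applied to $(x\sd\{l\},b)$
and $(x,b\sd\{l\})$, gives
\[
 \theta(x)\sd\theta(x\sd\{l\})=\eta(l).
\]
Let $i\in\eta(l)$, and consider the four pairs obtained from $(x,b)$ by
prescribing whether $l$ is in each coordinate. For exactly one of them,
$i$ belongs to the left side of the second equation in \eqref{eqs}.
Three of the pairs have the same intersection, so it must be the fourth
pair, in which both coordinates contain $l$. Hence $i\in\theta(x)$ if
and only if $l\in x$.

It follows that the sets $\eta(l)$ $(l\ge\ell)$ are pairwise disjoint,
and that $\theta(x)\setminus\eta[d\setminus\ell]$ is unaffected by
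finite changes to $x$ above $\ell$. By the homogeneity of Cohen forcing
this set is a fixed $w\in M[b]$. Thus $F(a)=\eta[a\setminus\ell]\cup w$.

Replace finitely many values of $\eta$ by $\emptyset$, so that all its
values are pairwise disjoint, and put $\delta(a)=F(a)\sd\eta[a]$. We
have shown that if $a$ is Cohen over $M[b]$, then $\delta(a)$ lies in
the countable group
\[
 \{w\in M[b]\cap\pw(\N): w\cap\eta(l)=\emptyset
 \text{ for almost all }l\},
\]
which contains the finite sets. Every $a\subset d$ is the symmetric
difference of two sets in $V$ that are Cohen over $M[b]$, and $\delta$
is additive mod finite. So $\delta(a)$ is in this group for every
$a\subset d$.

It remains to see that $K=\{l:\eta(l)\text{ is infinite}\}$ is finite,
since those values can then be replaced by $\emptyset$ too. Otherwise
take an uncountable almost disjoint family of sets $a\subset d$ that
meet $K$ in infinite sets. For each of them there is $l\in K$ with
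$\eta(l)\subset F(a)$. Two of them share the same $l$, although their
images under $F$ are almost disjoint. This is a contradiction.
\end{proof}

Let $Z$ now be the set of approximations that belong to $V$. Then
$Z\in V[G]$. The domain of each member of $Z$ is in $\mathcal J$. By
uniqueness, any two approximations agree mod finite on their common
domain.

\begin{lemma}\label{tall}
For each interval partition in $V$, the domain of some member of $Z$
contains infinitely many of the intervals.
\end{lemma}

\begin{proof}
By Lemma \ref{sigma}, some $d\in\mathcal J$ is a union of infinitely
many of the intervals. The function $\eta_d$, extended by $\emptyset$,
is invariant. Let $L_n$ be as in Lemma \ref{local}. By \eqref{kill}
there are $p\in\Gamma$ and infinitely many intervals in $d$ which meet
$L_n$ only when $n$ is dead in $p$. The restriction of $\eta_d$ to the
union of all such intervals is in $V$.
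\end{proof}

\begin{lemma}\label{global}
There is an invariant $\eta:\N\to\fin$ with pairwise disjoint values
such that $\eta\rest d=^*\eta_d$ for all $d\in\mathcal J$.
\end{lemma}

\begin{proof}
Suppose that $V[G]$ has $\aleph_1$ pairwise conflicting members of $Z$.
This family is in $V$. By $(\dagger)$(d) and Lemma \ref{sigma},
uncountably many of them pairwise conflict in a single
$d\in\mathcal J$. But two of these agree with $\eta_d$ above the same
$m$ and have the same restriction to $m$, a contradiction. By Lemma
\ref{oca} there are therefore partial functions $\eta^k$ $(k\in\omega)$
such that each member of $Z$ is contained in one of them.

We claim that some $\eta^k$ almost extends every member of $Z$. If not,
choose $\zeta_k\in Z$ such that $K_k=\dom(\zeta_k\setminus\eta^k)$ is
infinite. By Lemma \ref{tall} and the bounding property there is
$\zeta\in Z$ whose domain meets every $K_k$ in an infinite set. If
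$\zeta\subset\eta^k$, then $\zeta$ and $\zeta_k$ have infinitely many
conflicts, which is impossible.

Let $\eta$ be such an $\eta^k$, extended by $\emptyset$. By Lemma
\ref{tall}, given infinitely many disjoint finite sets in $V[\Gamma]$,
the domain of some member of $Z$ contains infinitely many of them.
Applied to singletons, this shows that $\eta\rest d=^*\eta_d$ for
$d\in\mathcal J$. It also shows that $\eta$ is, mod finite, the only
function on $\N$ that almost extends all members of $Z$. So $\eta$ is
invariant. Applied to pairs $\{l,l'\}$ with
$\eta(l)\cap\eta(l')\ne\emptyset$, it shows that a finite change makes
the values of $\eta$ pairwise disjoint.
\end{proof}

The following is the analogue, for block posets, of Farah's lifting
theorem \cite{Farah}.

\begin{theorem}\label{lifting}
There is a local map in $V$ from $\N$ to $\N$ such that the partial
function $h=\bigcup_nh_{g(n)}$ has these properties.
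\begin{enumerate}
\item $h^{-1}(a)=^*F(a)\cap\dom(h)$ for every $a$.
\item The ideal $\mathcal I=\{a:F(a)=^*h^{-1}(a)\}$ belongs to $V[G]$
and is ccc over fin there.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply Lemma \ref{local} to the function $\eta$ of Lemma \ref{global}.
Let $p\in\Gamma$ force that $\bigcup_n\eta_{g(n)}$ has pairwise disjoint
values. The finite sets $\bigcup_{x\in p(n)}\eta_x[L_n]$ are then
pairwise disjoint, and we enlarge them to a partition
$\{J_n:n\in\omega\}$ of $\N$ into finite sets. For $x\in p(n)$ let
$h_x(i)=l$ when $i\in\eta_x(l)$, and let the other $h_x$ be empty. Thus
$h^{-1}(a)=\eta[a]$, and $\delta(a)=F(a)\sd\eta[a]$ takes countably many
values on the subsets of each $d\in\mathcal J$.

For (1) it suffices to prove $\eta[a]\subset^*F(a)$ and apply this to
$a$ and its complement. Suppose that
$K=\{l\in a:\eta(l)\not\subset F(a)\}$ is infinite. By Lemma
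\ref{sigma}, some $d\subset a$ in $\mathcal J$ meets $K$ in an infinite
set. Take an uncountable almost disjoint family of subsets of $d$ that
meet $K$ in infinite sets. Two members $b,b'$ have
$\delta(b)=\delta(b')$. Then
\[
 \eta[b]\setminus F(a)=^*\delta(b)\setminus F(a)
 =\delta(b')\setminus F(a)=^*\eta[b']\setminus F(a).
\]
This set is infinite while $\eta[b]\cap\eta[b']$ is finite, a
contradiction.

By (1), $\delta(a)=^*F(a)\setminus\dom(h)$, so $\delta$ preserves unions
and intersections mod finite. Lemma \ref{dead} shows that
$\mathcal I\in V[G]$. Suppose that $\{c_\xi:\xi<\omega_1\}\in V[G]$ is
an almost disjoint family disjoint from $\mathcal I$. It lies in $V$,
where $\mathfrak b>\aleph_1$. So we can recursively choose $d_\zeta$
$(\zeta<\omega_1)$ that almost contains each $c_{\omega\zeta+k}$
$(k\in\omega)$ and is almost disjoint from the other $c_\xi$ and from
the earlier $d_{\zeta'}$. Some $d_\zeta$ is in $\mathcal J$. After
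finite changes the sets $c_{\omega\zeta+k}$ are disjoint subsets of
$d_\zeta$. The uncountably many unions of these sets that lie in $V$
have distinct values under $\delta$, a contradiction.
\end{proof}

\begin{corollary}\label{embed}
In $V[G]$ let $f:\N^*\to\N^*$ be an embedding. There is $b\subset\N$
such that $f[(\N\setminus b)^*]$ is ccc over fin, $f[b^*]$ is regular
closed, and $f\rest b^*$ is induced by an admissible local map
consisting of injections. An autohomeomorphism is induced by an
admissible local map, between cofinite sets, consisting of bijections.
\end{corollary}

\begin{proof}
Let $F$ lift the homomorphism dual to $f$, which is onto, and apply
Theorem \ref{lifting}. Suppose that $h$ is constant on each of
infinitely many disjoint pairs. As $V\cap\pw(\N)$ is non-meager, some
set in $V$ splits infinitely many of these pairs. By (1) this set is not
almost equal to any $F(a)$, a contradiction. So $h_{g(n)}$ is injective
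for almost all $n$.

Next we show that $\dom(h)\in V$. For $p\in G$ let
$E_p=\bigcup\{\ran(h_x):x\in\bigcup_np(n)\}$, which almost contains
$\ran(h)$. Suppose that $\{F(E_p):p\in G\}$ has no $\subset^*$-least
member. Since $G$ is countably directed, it has a descending sequence
$\langle p_\xi:\xi<\omega_1\rangle$ in $V[G]$ with each
$F(E_{p_\xi}\setminus E_{p_{\xi+1}})$ infinite. The sets
$E_{p_\xi}\setminus E_{p_{\xi+1}}$ are almost disjoint and have finite
preimages under $h$, contrary to (2).

Let $b$ be the least member. Then $\dom(h)\subset^*b$. If
$b\setminus\dom(h)$ is infinite, then by Lemma \ref{dead} it has an
infinite subset in $V$, which is almost equal to some $F(a)$. By (1),
$a\cap\ran(h)$ is finite. By Lemma \ref{dead} again, $a\cap E_p$ is
finite for some $p\in G$. But then $F(a)\cap b$ is finite, a
contradiction. Hence $\dom(h)=^*b$.

Thus, for $G$-almost all $x$, the map $h_x$ is an injection with domain
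$b\cap J_n$, where $x\in X_n$. We discard finitely many points and
redefine the exceptional $h_x$ so that this holds for all $x$. By (1)
and Lemma \ref{dead} the resulting local map is admissible and induces
$f\rest b^*$. A set $a^*$ meets $f[(\N\setminus b)^*]$ exactly when
$a\notin\mathcal I$, so this image is ccc over fin. If $a^*$ meets
$f[b^*]$, then Lemma \ref{dead} gives an infinite $c\subset h^{-1}(a)$
with $h\rest c\in V$. Then $h[c]^*$ is a non-empty open subset of
$a^*\cap f[b^*]$. So $f[b^*]$ is regular closed.

If $f$ is an autohomeomorphism, then $b$ is cofinite. So is $\ran(h)$,
since otherwise Lemma \ref{dead} gives an infinite $a$ with $F(a)$
finite. We can therefore arrange that each $h_x$ is a bijection.
\end{proof}

For a local map of total functions and a creature $c\subset X_n$, let
$D(c)$ be the set of $i\in J_n$ such that $x\mapsto h_x(i)$ is not
constant on $c$. Put $D_p=\bigcup_nD(p(n))$.

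\begin{lemma}\label{singular}
If $f$ is induced by an admissible local map, then
$S(f)=\bigcap_{p\in G}D_p^*$.
\end{lemma}

\begin{proof}
Clearly $f$ is trivial off $D_p^*$. Suppose that $f$ agrees on $b^*$
with $k^*$, where $k\in V$ is finite-to-one with domain $b$, and let
$h=\bigcup_nh_{g(n)}$. Then $k^{-1}(a)=^*b\cap h^{-1}(a)$ for all $a$.
The uniqueness argument of Lemma \ref{approx} gives $k=^*h\rest b$. By
Lemma \ref{dead}, $b\cap D_p$ is finite for some $p\in G$.
\end{proof}

\section{Copies of $\N^*$ when forcing with $\PP_\infty$ and $\PP_0$}
\label{rigid}

The \emph{distance} between two functions on a finite set is the number
of points at which they differ.

\begin{lemma}\label{random}
Given at most $s$ injections between finite sets $J$ and $L$, there is
$a\subset L$ whose preimages under any two of them at distance at least
$6s$ are different.
\end{lemma}

\begin{proof}
Let $h,h'$ have distance at least $6s$. Each pair $\{h(i),h'(i)\}$ with
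$h(i)\ne h'(i)$ meets at most two others, so $2s$ of these pairs are
disjoint. A random $a$ splits none of them with probability $4^{-s}$,
and $s^24^{-s}<1$.
\end{proof}

\begin{lemma}\label{dichotomy}
For each $m$ there is $R(m)$ with the following property. If $h_x$
$(x\in H)$ are injections between finite sets $J$ and $L$, and
$|H|\ge R(m)$, then there is $H'\subset H$ of size $m$ such that either
\begin{enumerate}
\item for some $a\subset L$ the sets $h_x^{-1}(a)$ $(x\in H')$ are
distinct, or
\item for some $T\subset J$ the maps $h_x$ $(x\in H')$ agree off $T$,
and the sets $h_x[T]$ $(x\in H')$ are pairwise disjoint.
\end{enumerate}
\end{lemma}

\begin{proof}
If $m$ of the maps are pairwise at distance at least $6m$, then Lemma
\ref{random} gives (1). Otherwise at least $|H|/m$ of them are within
distance $6m$ of a single $h_{x_0}$. Identify functions with their
graphs and apply the finite $\Delta$-system lemma to the sets
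$h_x\sd h_{x_0}$. We obtain $h'\subset J\times L$ and a set
$H_1\subset H$, as large as we like in terms of $m$, such that the sets
$h_x\sd h'$ $(x\in H_1)$ are pairwise disjoint and have size at most
$12m$. Any two elements of $h'$ lie in a common $h_x$, so $h'$ is a
partial injection.

Suppose that $h'\not\subset h_x$ for $2m$ members $x$ of $H_1$. For each
choose $i_x\in\dom(h')$ with $h_x(i_x)\ne h'(i_x)$. Note that
$h_y(i_x)=h'(i_x)$ for every other $y\in H_1$. By averaging, some $a$
splits at least half of the pairs $\{h_x(i_x),h'(i_x)\}$, and (1) holds
for the corresponding $x$.

Otherwise discard fewer than $2m$ members so that $h'\subset h_x$ for
all $x\in H_1$. Let $T=J\setminus\dom(h')$, so $|T|\le12m$. For $i\in T$
the map $x\mapsto h_x(i)$ is injective on $H_1$. Hence each $h_x[T]$
meets at most $|T|^2$ of the others, and a greedy choice gives (2).
\end{proof}

\begin{lemma}\label{form}
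Let $G$ be generic for $\PP_\infty$ or $\PP_0$. For each admissible
local map of injections there is $r\in G$ such that each live $r(n)$
satisfies Lemma \ref{dichotomy}(2) with some $T_n\subset J_n$. For
$\PP_0$ we can also have $|T_n|$ independent of $n$.
\end{lemma}

\begin{proof}
Let $q$ be a standard condition that forces admissibility. Apply Lemma
\ref{dichotomy} in each large live block, with $m$ as large as possible.
The norms still tend to infinity, and for $\PP_\infty$ each drops by at
most $1$. Keep infinitely many of these blocks in which the same
alternative holds, and make the rest dead. This gives $r\le q$. If the
alternative is (1), with witnesses $a_n\subset L_n$, then no extension
of $r$ decides $\bigcup_na_n$. So it is (2).

Now let the poset be $\PP_0$, and suppose that $|T_n|$ is unbounded. We
can shrink $r$ to a condition with $|r(n)|\le2^{|T_n|}$ in every live
block. The sets $h_x[T_n]$ are disjoint, so the sets
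$T_n\cap h_x^{-1}(a)$ can be prescribed independently. Thus (1) holds in
these blocks, which we have seen is impossible. So $|T_n|$ is bounded,
and we keep infinitely many blocks on which it is constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The copy is given by Theorem \ref{copy}. Let $f$ be an
autohomeomorphism. By Corollary \ref{embed} it is induced by an
admissible local map of bijections. Take $r$ as in Lemma \ref{form}. In
a live block the bijections $h_x$ $(x\in r(n))$ agree off $T_n$, so the
sets $h_x[T_n]$ are equal. They are also disjoint, so $T_n=\emptyset$.
Thus $D_r=\emptyset$ and $f$ is trivial.
\end{proof}

The same lines reprove Dow's theorem for $\PP_0$.

\begin{proof}[Proof of Theorem \ref{classify}]
The first assertion is in Corollary \ref{embed}. Let $G$ be
$\PP_0$-generic and let $K=f[\N^*]$ be a regular closed copy that is not
clopen. Its ccc over fin part is nowhere dense and relatively open in
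$K$, hence empty. So $f$ is induced by an admissible local map of
injections. Take $r$ as in Lemma \ref{form}, with
$T_n=\{i_{n,j}:j<k\}$ for live $n$. Since $K$ is not clopen, $k\ge1$.

Define $e(x,j)=h_x(i_{n,j})$ for $x\in r(n)$ and $n$ live. Then
$e:U_r\times k\to\N$ is injective. Off $\bigcup_nT_n$ the map $f$ is
given by a single injection whose range is disjoint from that of $e$. On
$\bigcup_nT_n$ our local map is the one in Theorem \ref{copy}, followed
by $e$. Therefore $K$ is the union of $e^*[A_k\cap(U_r\times k)^*]$ and
a clopen set disjoint from $\ran(e)^*$.

Choose $s\le r$ in $G$ in which infinitely many live blocks of $r$ are
dead, and put $U=U_s\times k$. The complement of $U^*$ is split by $A_k$
into two non-empty clopen sets, and the complement of $e[U]^*$ is split
in the same way by $K$. So $e\rest U$ extends to a bijection from
$\N\times k$ to $\N$ that carries $A_k$ onto $K$.
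\end{proof}

One of the motivating problems in \cite{Dow} is to decide which of the
two sides of the generic tie-point are copies. For $\PP_0$ one side is
$A_1$, and we can now settle the other.

\begin{corollary}
After forcing with $\PP_0$, the closure $B$ of $\N^*\setminus A_1$ is
not homeomorphic to $\N^*$.
\end{corollary}

\begin{proof}
Both $A_1$ and $B$ are regular closed with boundary $\{\mathcal U\}$. If
$B$ were a copy, then $B=e^*[A_1]$ for a permutation $e$. Then
$e^*(\mathcal U)=\mathcal U$, so $e$ is the identity on a member of
$\mathcal U$. This is absurd, since $A_1\cap B=\{\mathcal U\}$.
\end{proof}

We do not know whether a nowhere dense P-set can be a copy when all
autohomeomorphisms are trivial. Just \cite{Just} showed that
consistently there is no such copy. Block posets cannot produce one: it
would be ccc over fin by Theorem \ref{classify}, and a ccc over fin
P-set has countable cellularity.

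\section{Finitely many non-trivial points when forcing with $\Ptr$}
\label{transp}

A block system is \emph{locally finite} if for each $k$ there is $s$
such that every creature of norm at least $k$ contains one of norm at
least $k$ with at most $s$ elements. The systems for $\PP_0$, $\PP_1$,
$\PP_2$ and $\Ptr$ are locally finite.

\begin{lemma}\label{bounded}
Suppose that the system is locally finite and that $p$ forces a local
map of injections to be admissible. For each $m$ there are $k$ and $M$
such that, for $n\ge k$, every creature $c\subset p(n)$ of norm at least
$k$ contains a creature $c'$ with $\norm{c'}\ge m$ and $|D(c')|\le M$.
\end{lemma}

\begin{proof}
There is $k$ such that, whenever $n\ge k$, $c\subset p(n)$ has norm at
least $k$, and $a\subset L_n$, the set $h_x^{-1}(a)$ is constant on a
subcreature of $c$ of norm at least $m$. Otherwise there are
counterexamples $(c_k,a_k)$ in distinct blocks. The $c_k$ then form the
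live blocks of a condition below $p$, no extension of which decides
$\bigcup_ka_k$.

Take $s$ for this $k$. Given $c$, we may assume $|c|\le s$. Choose $a$
by Lemma \ref{random}, and then $c'\subset c$ of norm at least $m$ on
which $h_x^{-1}(a)$ is constant. The maps $h_x$ $(x\in c')$ are at
distance less than $6s$ from each other, so $|D(c')|\le6s^2$.
\end{proof}

We need a standard simultaneous form of the canonical Ramsey theorem.

\begin{lemma}\label{canonical}
Let $w_1,\dots,w_s$ be functions on $[H]^2$, where $H\subset\N$ is large
enough in terms of $s$ and $m$. There are $H'\subset H$ of size $m$ and
a family of injections $e$ with pairwise disjoint ranges, each defined
on $\{\emptyset\}$, $H'$ or $[H']^2$, such that each $w_j$ is given on
$[H']^2$ by one of the formulas $e(\emptyset)$, $e(\min x)$,
$e(\max x)$, $e(x)$.
\end{lemma}

\begin{proof}
The theorem of Erd\H{o}s and Rado \cite{ER} gives a large set on which
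each $w_j$ has one of these forms with $e$ injective. Regard the
arguments of each $e$ as sets of size at most $2$. By Ramsey's theorem
we may assume that the truth of $e(u)=e'(u')$ depends only on $e$, $e'$
and the relative position of $u$ and $u'$. Now keep only every second
point. If $e(u)=e'(u')$ with $u\ne u'$, then moving a point of
$u\sd u'$ to an adjacent discarded point preserves the equation and
contradicts injectivity. So any two of the injections are equal or have
disjoint ranges.
\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
For $x\in[I_n]^2$ consider the permutation of $I_n$ that transposes the
two points of $x$. This local map is admissible, because each
$a\subset\N$ contains or misses some $U_p$ with $p\in G$. It induces an
involution $\varphi$, and $S(\varphi)=\{\mathcal U\}$ by Lemma
\ref{singular}. For $r\in G$ let $\varphi_r$ agree with $\varphi$ on
$U_r^*$ and with the identity elsewhere. It is the composition of
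$\varphi$ with the trivial involution given by the dead blocks of $r$.

Let $f$ be any autohomeomorphism. It is induced by a local map of
bijections $h_x$. Let $q$ be any standard condition forcing that this
local map is admissible, and take $M$ from Lemma \ref{bounded} for
$m=2$. In each large live block $q(n)=[H]^2$ we will shrink $H$ a
bounded number of times, so that the sizes still tend to infinity. Call
the block \emph{bad} if at some stage there is $a\subset L_n$ with
$h_x^{-1}(a)\ne h_y^{-1}(a)$ for all disjoint $x,y\in[H]^2$. Only
finitely many blocks are bad. Otherwise they form a condition below $q$,
no extension of which decides the union of the witnesses. Consider a
large block that is not bad.

Color $u\in[H]^4$ according to whether $|D([u]^2)|\le M$. By Ramsey's
theorem and the choice of $M$, we can shrink $H$ so that this holds for
all $u$. Any two maps $h_x$ $(x\in[H]^2)$ are now at distance at most
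$M$. Fix one of them, $h_{x_0}$. We may assume that the sets
$h_x\sd h_{x_0}$ have the same size, which is at most $2M$. Enumerate
them as $w_1(x),\dots,w_s(x)$ and apply Lemma \ref{canonical}. Let $h'$
be the symmetric difference of $h_{x_0}$ and the set of values of the
constant $w_j$. Then
\begin{equation}\label{disjoint}
 (h_x\sd h')\cap(h_y\sd h')=\emptyset
 \quad\text{whenever } x\cap y=\emptyset .
\end{equation}
Any two elements of $h'$ lie in a common $h_x$, so $h'$ is a partial
injection. If $l\in L_n\setminus\ran(h')$, then by \eqref{disjoint} the
set $\{l\}$ witnesses that the block is bad. So $h'$ is a bijection from
$J_n$ to $L_n$.

The permutations $\pi_x=h_x\circ(h')^{-1}$ of $L_n$ move at most $2M$
points. By \eqref{disjoint}, they have disjoint supports for disjoint
$x$. Enumerate the support of $\pi_x$ as $l_1(x),\dots,l_{s'}(x)$. Shrink
$H$ so that $s'$ and the action of $\pi_x$ on the indices do not depend
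on $x$, and apply Lemma \ref{canonical} to the $l_j$. None of them is
constant.

Let $a$ be the range of one of the injections $e$ that occur. Whether
$\pi_x[a]=a$ does not depend on $x$. If it fails, then the sets
$\pi_x^{-1}(a)\sd a$ are non-empty, and are disjoint for disjoint $x$,
so the block is bad. Hence $\pi_x[a]=a$, and $a$ contains at least two
points of the support of $\pi_x$. This is possible only if $e$ is
defined on $H$ and $\pi_x$ transposes the two points of $e[x]$. We
conclude that there are injections $e_1,\dots,e_t:H\to L_n$ with
disjoint ranges, where $t\le M$, such that $\pi_x$ is the product of the
transpositions of the pairs $e_j[x]$.

Keep an infinite and co-infinite set of blocks with the same $t$, and
make the others dead. In a dead block let $h'$ be the one remaining
$h_x$. By genericity some $r\in G$ is of this form. Taking unions over
the blocks gives a bijection $h'$ between cofinite sets and injections
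$e_j:U_r\to\N$ with disjoint ranges. Making more blocks dead if
necessary, we may assume that these ranges are co-infinite, and extend
each $e_j$ to a permutation of $\N$. Then
\[
 f=\psi_1\circ\dots\circ\psi_t\circ(h')^*,\qquad\text{where }
 \psi_j=e_j^*\circ\varphi_r\circ(e_j^*)^{-1}.
\]
So $f$ is generated by $\varphi$ and trivial autohomeomorphisms, and
$S(f)$ has exactly $t$ points.
\end{proof}

\section{The non-trivial points for $\PP_1$ and $\PP_2$}\label{more}

The first assertion of Theorem \ref{separable} follows from Corollary
\ref{embed} and the next result.

\begin{theorem}
Suppose that the block system is locally finite. If $f$ is induced in
$V[G]$ by an admissible local map of injections, then $S(f)$ is
separable.
\end{theorem}

\begin{proof}
Fix $p\in G$ forcing admissibility. For each $m$ take $M$ from Lemma
\ref{bounded}, and let $\mathcal D_m$ be the set of creatures $c$ with
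$\norm c\ge m$ and $|D(c)|\le M$. For $q\in G$, infinitely many members
of $\mathcal D_m$ are contained in a block of $q$. These subsets of
$\mathcal D_m$ are directed mod finite, so they all belong to a free
ultrafilter $\mathcal W_m$. The size of $D(c)$ is constant on a member
of $\mathcal W_m$. Let $S_m$ be the finite set consisting of the
$\mathcal W_m$-limits of the first, second, \dots\ elements of $D(c)$.
By Lemma \ref{singular}, $S_m\subset S(f)$.

Suppose that $b^*$ misses every $S_m$. Then, for each $m$, we have
$D(c)\cap b=\emptyset$ for $\mathcal W_m$-almost all $c$. So each
$q\in G$ contains creatures of arbitrarily large norm with this
property, and hence has an extension $r$ with $D_r\cap b=\emptyset$. By
genericity $D_r\cap b$ is finite for some $r\in G$, and $b^*$ misses
$S(f)$. Thus $\bigcup_mS_m$ is dense in $S(f)$.
\end{proof}

For the second assertion we start from Dow's involution for $\PP_1$
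\cite[\S6]{Dow}, in which the number of $1$'s in a block selects a
transposition. We run infinitely many such involutions at different
speeds, and we find a substitute for the number of $1$'s in $\PP_2$.

\begin{theorem}
Each of $\PP_1$ and $\PP_2$ adds an involution $f$ of $\N^*$ such that
$S(f)$ is infinite.
\end{theorem}

\begin{proof}
There is a function $\nu:\bigcup_nX_n\to\omega$ such that, for each
creature $c$, the set $\nu[c]$ is an interval with $\norm c+1$ elements,
each non-empty subinterval of which is $\nu[c']$ for a creature
$c'\subset c$. For $\PP_1$ let $\nu(x)=|x^{-1}(1)|$. For $\PP_2$ fix a
perfect matching $x_n$ of $I_n$, and let $\nu(x)$ be the number of
components of the graph $x\cup x_n$. A partial matching with $2k+2$
unmatched points forms, together with $x_n$, some number $j$ of closed
components and $k+1$ paths. Its completions give the values
$j+1,\dots,j+k+1$. Closing up one path removes the least value, and
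joining two paths removes the greatest.

Next we define a sequence $w:\omega\to[\omega]^2$, which is a form of
Dow's $\ell$-structures. Let $W_0$ be the word with the single letter
$\{0,1\}$. Suppose that the letters of $W_j$ are pairs from the set
$2^{j+1}$. Transport $W_j$, by the increasing bijection, to each subset
of $2^{j+2}$ of size $2^{j+1}$. Let $W_{j+1}$ be a concatenation of all
these words that begins with $W_j$. Let $w$ be the union of the $W_j$.

Say that an interval $T$ is \emph{homogeneous} for $w$ and
$a\subset\omega$ if $\bigcup_{t\in T}w(t)$ is contained in $a$ or is
disjoint from $a$. Any interval of length $2|W_{j+1}|$ contains a
transported copy of $W_{j+1}$. So, for any $a$, it contains a
homogeneous interval of length $|W_j|$. Thus $w$ has the following
property.
\begin{equation}\label{homog}
\parbox{0.85\textwidth}{For each $m$ there is $k$ such that, for every
$a$, every interval of length $k$ has a homogeneous subinterval of
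length $m$.}
\end{equation}
The slower sequences $t\mapsto w(\lfloor t/s\rfloor)$ also satisfy
\eqref{homog}. So we can choose positive integers $s_0,s_1,\dots$, each
dividing the next, such that the sequences
$w_i(t)=w(\lfloor t/s_i\rfloor)$ satisfy the following. For any
$a_0,\dots,a_{j-1}$, each interval of length $s_j$ has a subinterval of
length $j$ that is homogeneous for $w_i$ and $a_i$ for all $i<j$.

Choose $k_n$ with $w(t)\subset k_n$ for all $t\le\max\nu[X_n]$, and let
$J_n=L_n=\{n\}\times n\times k_n$. For $x\in X_n$ let $h_x$ act on
$\{n\}\times\{i\}\times k_n$ as the transposition of the pair
$w_i(\nu(x))$.

Let $a\subset L_n$, and let $c\subset X_n$ be a creature of norm at
least $2s_j$. Then $\nu[c]$ contains an interval of the form
$[us_j,(u+1)s_j)$, on which $w_i$ is constant for all $i\ge j$. Pass to
a subinterval of length $j$ that is homogeneous for $w_i$ and
$\{l:(n,i,l)\in a\}$ for all $i<j$. This gives a subcreature of norm
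$j-1$ on which $h_x^{-1}(a)$ is constant. Hence the local map is
admissible. Each $h_x$ is an involution, so the induced map $f$ of $J^*$
is one too.

By \eqref{homog} with $m=1$, no $w_i$ is constant on arbitrarily long
intervals. So, for each $i$ and each condition $p$, the set $D_p$ has
infinite intersection with $C_i=J\cap(\omega\times\{i\}\times\omega)$.
By Lemma \ref{singular} and compactness, $S(f)$ meets each of the
disjoint sets $C_i^*$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ARS}
U.~Abraham, M.~Rubin, and S.~Shelah, \emph{On the consistency of some
partition theorems for continuous colorings, and the structure of
$\aleph_1$-dense real order types}, Ann. Pure Appl. Logic \textbf{29}
(1985), 123--206.

\bibitem{Dow}
A.~Dow, \emph{Non-trivial copies of $\mathbb N^*$}, arXiv:2406.03471
(2024).

\bibitem{DowM}
A.~Dow, \emph{Autohomeomorphisms of pre-images of $\mathbb N^*$},
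arXiv:2406.09319 (2024).

\bibitem{DSh}
A.~Dow and S.~Shelah, \emph{More on tie-points and homeomorphism in
$\mathbb N^*$}, Fund. Math. \textbf{203} (2009), 191--210.

\bibitem{ER}
P.~Erd\H{o}s and R.~Rado, \emph{A combinatorial theorem}, J. London
Math. Soc. \textbf{25} (1950), 249--255.

\bibitem{Farah}
I.~Farah, \emph{Analytic quotients: theory of liftings for quotients
over analytic ideals on the integers}, Mem. Amer. Math. Soc.
\textbf{148} (2000), no.~702.

\bibitem{HvM}
K.~P. Hart and J.~van Mill, \emph{Problems on $\beta\mathbb N$},
arXiv:2205.11204, version of October 2024.

\bibitem{Just}
W.~Just, \emph{Nowhere dense $P$-subsets of $\omega^*$}, Proc. Amer.
Math. Soc. \textbf{106} (1989), 1145--1146.

\bibitem{RoSh}
A.~Ros{\l}anowski and S.~Shelah, \emph{Norms on possibilities I: forcing
with trees and creatures}, Mem. Amer. Math. Soc. \textbf{141} (1999),
no.~671.

\bibitem{Sh}
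S.~Shelah, \emph{Proper and improper forcing}, 2nd ed., Springer-Verlag,
Berlin, 1998.

\bibitem{ShSt88}
S.~Shelah and J.~Stepr\=ans, \emph{PFA implies all automorphisms are
trivial}, Proc. Amer. Math. Soc. \textbf{104} (1988), 1220--1225.

\bibitem{ShSt94}
S.~Shelah and J.~Stepr\=ans, \emph{Somewhere trivial
autohomeomorphisms}, J. London Math. Soc. (2) \textbf{49} (1994),
569--580.

\bibitem{St}
J.~Stepr\=ans, \emph{The autohomeomorphism group of the \v{C}ech-Stone
compactification of the integers}, Trans. Amer. Math. Soc. \textbf{355}
(2003), 4223--4240.

\bibitem{To}
S.~Todorcevic, \emph{Partition problems in topology}, Contemp. Math.,
vol.~84, Amer. Math. Soc., Providence, RI, 1989.

\bibitem{Ve}
B.~Veli\v{c}kovi\'c, \emph{OCA and automorphisms of
$\mathcal P(\omega)/\mathrm{fin}$}, Topology Appl. \textbf{49} (1993),
1--13.

\end{thebibliography}
\end{document}
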